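\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{\mathcal{O}_{\mathbf{P}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Least squares over unbounded classes]{Exact rates for least squares over unbounded classes with heavy-tailed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

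\begin{abstract}
We determine the worst-case rate of the least squares estimator (LSE) in nonparametric regression when both the errors and the regression functions may be heavy-tailed. The errors are independent of the covariates and have a finite $L_{p,1}$ norm. The model has entropy exponent $\alpha$ and an envelope with $q$ moments. Han and Wellner treated uniformly bounded models with $\alpha<2$. We cover all $\alpha>0$, $p\ge1$ and $2\le q\le\infty$, in population and in empirical loss, with upper and lower bounds that agree up to constants. For $\alpha<2$ the population rate is
\[
n^{-\frac1{2+\alpha}}\vee n^{-\frac12+\frac1{2p}}\vee v_n,
\]
where $v_n=n^{-1/2+1/q}$ under uniform entropy and $v_n=n^{-(q-2)/(2q+\alpha(q-2))}$ under bracketing entropy.

We also characterize the error laws that give the Gaussian rate. For bounded models the exact condition is $L_{1+2/\alpha,1}$ under bracketing entropy and weak $L_{1+2/\alpha}$ under uniform entropy. The main tool is a multiplier inequality that retains the negative quadratic term of the least squares criterion.
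\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and problems}
We observe
\[
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $X_i$ are i.i.d.\ with law $P$, the vector $\xi=(\xi_1,\dots,\xi_n)$ is independent of them, and $f_0$ lies in a known class $\cF$. The least squares estimator (LSE) $\hat f_n$ minimizes $\sum_i(Y_i-f(X_i))^2$ over $\cF$.

Han and Wellner \cite[Theorem 3]{HW} proved that
\begin{equation}\label{eq:HW}
\|\hat f_n-f_0\|_{L_2(P)}=\OP\big(n^{-\frac1{2+\alpha}}\vee n^{-\frac12+\frac1{2p}}\big).
\end{equation}
They assume that the errors are centered with a finite $L_{p,1}$ norm, and that $\cF-f_0$ is uniformly bounded, with uniform or bracketing entropy of exponent $\alpha<2$. The errors may be mutually dependent if the class is $P$-centered. Their lower bound for the second term requires $p$ to grow with $n$ and loses a factor $(\log n)^2$.

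Boundedness is described in \cite{HW} as mainly a device of the proof, where it permits the use of the contraction principle. It excludes even linear regression with Gaussian covariates.

\begin{question}
What is the rate of the LSE when $\alpha$ is arbitrary and the envelope of $\cF-f_0$ has only $q$ moments?
\end{question}

We show that the worst-case rate is exactly
\begin{equation}\label{eq:rate}
r_n(s)=e_n\vee n^{-\frac12+\frac1{2p}}\vee v_n(s),
\end{equation}
with $s=0$ for the population loss $L_2(P)$ and $s=p$ for the empirical loss $L_2(\Prob_n)$. Here
\[
e_n=\begin{cases}
n^{-1/(2+\alpha)},&\alpha<2,\\
n^{-1/4}\sqrt{\log n},&\alpha=2,\\
n^{-1/(2\alpha)},&\alpha>2,
\end{cases}
\]
is the classical light-tailed rate of Birg\'e and Massart \cite{BM}. The new term is
\[
v_n(s)=\begin{cases}
n^{-\frac12+\frac1{q+s}}&\text{under uniform entropy},\\[2pt]
n^{-\frac{q+s-2}{2(q+s)+\alpha(q-2)}}&\text{under bracketing entropy},
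\end{cases}
\]
read as a limit when $q=\infty$. The bound \eqref{eq:HW} is the case $q=\infty$, $\alpha<2$, $s=0$. For unbounded classes the two entropy conditions lead to different exponents, and so do the two losses.

The $L_{p,1}$ condition is slightly stronger than a $p$-th moment. Section 2.3 of \cite{HW} asks which of the two is the right requirement for the multiplier inequality behind \eqref{eq:HW}. For the LSE the question takes the following form.

\begin{question}
For which error laws does the LSE attain the Gaussian rate $n^{-1/(2+\alpha)}$?
\end{question}

Corollary \ref{cor:moments} gives necessary and sufficient conditions. Under bracketing entropy the $L_{p,1}$ condition cannot be weakened at all. This parallels the role of $L_{2,1}$ in the multiplier central limit theorem \cite{LT}. Theorem \ref{thm:vector} goes further and computes the worst-case risk for each fixed vector of errors.

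The closest later work is the following. Kuchibhotla and Patra \cite{KP} allow errors that depend on the covariates, and keep uniform boundedness. Ding, Li and Xue \cite{DLX} obtain upper bounds for infinite-variance errors and non-Donsker classes, including the rate $n^{-1/(2\alpha)}$. They work with sup-norm entropy or with set-structured classes. Van der Vaart and Wellner \cite{VW11} prove a local maximal inequality for envelopes with more than four moments, and note that the resulting rates are typically suboptimal. Mendelson treats unbounded classes under a small-ball condition \cite{M15}, and uses truncation to bound quadratic processes from below on bounded subsets of $L_q$ \cite{M21}. The minimax results of Li and Neykov \cite{LN} concern a robust estimator and assume a Bernstein condition on the class. To our knowledge, the exact rates for $q<\infty$ were not known.

Section \ref{sec:mult} states the multiplier inequality and Section \ref{sec:lse} the results for the LSE. The proofs are in Sections \ref{sec:proofs} and \ref{sec:rest}.

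\subsection{Notation}
We take $\cF$ countable and $n\ge2$. Put $\cG=\cF-f_0$, and let $F$ be an envelope of $\cG$. The uniform and bracketing entropy conditions are that, for all $u>0$,
\begin{align}
\sup_Q\log\cN\big(u\|F\|_{L_2(Q)},\cG,L_2(Q)\big)&\le u^{-\alpha},\tag{U}\\
\log\cN_{[\,]}\big(u,\cG,L_2(P)\big)&\le u^{-\alpha},\tag{B}
\end{align}
where $Q$ ranges over finitely supported probability measures. The envelope condition is
\begin{equation}
PF^2\le1,\qquad P(F^2\one_{F>t})\le t^{2-q}\quad(t\ge1),\tag{M}
\end{equation}
which means $F\le1$ when $q=\infty$. It holds if $\|F\|_{L_q(P)}\le1$. We fix one of (U) and (B), and call a model $(P,\cF,f_0)$ \emph{admissible} if it satisfies that condition and (M). For the errors we write
\[
\bar\xi=\frac1n\sum_{i=1}^n\xi_i,\qquad
\|\xi\|_{p,1}=\int_0^\infty\Big(\frac1n\sum_{i=1}^n\Prob(|\xi_i|>t)\Big)^{1/p}dt.
\]
Normalizing the constants to one loses no generality, since one may enlarge $F$ and divide the responses by a constant.

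Throughout,
\[
a=\frac{\alpha}{2+\alpha},\qquad D=2q+\alpha(q-2).
\]
For $q=\infty$ we use $2/D=0$, $1^{-q}=1$, and $M^{-q}=0$ for $M>1$. The $\eps_i$ are independent Rademacher variables, and $g_i=g(X_i)$. The function $g$ clipped to $[-M,M]$ is $g^{[M]}$. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $\alpha,p,q$ and on any parameters shown as subscripts.

\section{The offset multiplier inequality}\label{sec:mult}

\subsection{Upper bound}
For a fixed vector $\xi\in\R^n$ define
\[
\fR(\xi)=\E\sup_{g\in\cG}\sum_{i=1}^n\big(\eps_i\xi_ig_i-g_i^2\big).
\]
This is the offset Rademacher complexity of Liang, Rakhlin and Sridharan \cite{LRS}, with multipliers $\xi_i$. For $0\le j\le\log_2n$ let $m_j=2^j$. Let $\tau_j$ be the maximum of $1$ and the $m_j$-th largest of the $|\xi_i|$, and put
\[
\Lambda_p=\sum_j\tau_j(m_j/n)^{1/p}.
\]

We need three moduli. The first is $\rho(m)$, which equals $\sqrt m$, $\sqrt m\log(em)$ or $m^{1-1/\alpha}$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. For $\alpha<2$ put $\psi(x)=x\wedge x^a$ and $\eta=a(1-2a)/4$, and define
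\begin{align*}
\omega(m,\tau)&=m^a\big(\tau\wedge m^{2/D}\big)^{1-2a},\\
\tilde\omega(m,T)&=T\psi(mT^{-q})+\sum_{M\le T}M\psi(mM^{-q})\big[(1\vee mM^{-q})^{-\eta}+(m/n)^\eta\big].
\end{align*}
Sums over $M$ run through $1,2,4,\dots$.

\begin{theorem}\label{thm:mult}
Consider an admissible model, and let $K\ge1$.
\begin{enumerate}
\item[(i)] For every $\alpha>0$, $\fR(\xi)\lesssim\sum_j\tau_j\rho(m_j)$.
\item[(ii)] Under \textup{(B)}, if $\alpha<2$ and $\Lambda_1\le K$, then $\fR(\xi)\lesssim_K\sum_j\tau_j\omega(m_j,\tau_j)$.
\item[(iii)] Under \textup{(U)}, if $\alpha<2$ and $\Lambda_2\le K$, then $\fR(\xi)\lesssim_K\sum_j\tau_j\tilde\omega(m_j,T_j)$ for any powers of two $T_j\ge\tau_j$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the multiplier inequality in \cite{HW}}
Sorting the multipliers and bounding the process at each smaller sample size is the method of \cite[Theorem 1]{HW}. Part (i) uses nothing more. Parts (ii) and (iii) also use the quadratic term, in two ways. First, an error of size $\tau$ gains nothing from a function value larger than $\tau$, so each group of errors sees the class clipped at its own level. Second, the observations with small errors penalize functions that try to follow the large ones. The first effect is nonlinear in $\xi$, whereas the supremum of the multiplier process over a fixed $L_2(P)$ ball is homogeneous in $\xi$.

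\section{Least squares estimation}\label{sec:lse}

\subsection{Upper bound for the rates}
In all upper bounds, $\hat f_n$ may be any measurable choice from $\cF$ whose residual sum of squares is at most that of $f_0$.

\begin{theorem}\label{thm:upper}
Let $\alpha>0$, $p\ge1$ and $2\le q\le\infty$. Suppose that the model is admissible and $\|\xi\|_{p,1}\le1$. If the errors are independent and centered, then
\[
\E\|\hat f_n-f_0\|^2_{L_2(P)}\lesssim r_n(0)^2,\qquad
\E\|\hat f_n-f_0\|^2_{L_2(\Prob_n)}\lesssim r_n(p)^2.
\]
For an arbitrary joint law of the errors, both bounds hold after adding $\E(\bar\xi^2\wedge|\bar\xi|)$ to the right side. The first holds without this addition if $Pg=0$ for all $g\in\cG$.
\end{theorem}

Even in the setting of \eqref{eq:HW} this gives more: it bounds the mean squared loss for every $p\ge1$, also for dependent errors. The following reduction links the theorem to Section \ref{sec:mult}.

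\begin{proposition}\label{prop:reduce}
Consider an admissible model and a fixed $\xi\in\R^n$. Put $b_n=n^{a-1}+v_n(0)^2$. Then
\begin{align}
\E\|\hat f_n-f_0\|^2_{L_2(\Prob_n)}&\le8(\bar\xi^2\wedge|\bar\xi|)+\fR(32\xi)/n,\label{eq:red1}\\
\E\|\hat f_n-f_0\|^2_{L_2(P)}&\lesssim\E\|\hat f_n-f_0\|^2_{L_2(\Prob_n)}+b_n.\label{eq:red2}
\end{align}
If $Pg=0$ for all $g\in\cG$, both risks are also $\lesssim\fR(344\xi)/n+b_n$.
\end{proposition}

\subsection{Lower bound for the rates}
In the constructions $P$ is uniform on $[0,1)$ and $\cF$ is finite. Ties among minimizers may be broken in any way. As in \cite{HW}, the class may depend on $n$.

\begin{theorem}\label{thm:lower}
Let $\alpha>0$, $p\ge1$ and $2\le q\le\infty$, and fix either entropy condition. For every sufficiently large $n$ there are an admissible model and i.i.d.\ symmetric errors with $\|\xi\|_{p,1}\le1$ such that
\[
\Prob\big(\|\hat f_n-f_0\|_{L_2(P)}\ge c\,r_n(0)\big)\ge c.
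\]
The same statement holds with $L_2(\Prob_n)$ and $r_n(p)$.
\end{theorem}

The term $v_n(0)$ comes from regions where the envelope is large and no observation falls. No estimator can avoid it.

\begin{proposition}\label{prop:minimax}
Under either entropy condition there is a finite class $\cF$, admissible for each $f_0\in\cF$, such that for any error law and any estimator $\tilde f_n$,
\[
\max_{f_0\in\cF}\Prob\big(\|\tilde f_n-f_0\|_{L_2(P)}\ge c\,v_n(0)\big)\ge1/8.
\]
\end{proposition}

\subsection{Exact dependence on the errors}
The next result shows that Theorem \ref{thm:mult} is sharp for individual error vectors. Its two assumptions on $\xi$ only fix the noise level.

\begin{theorem}\label{thm:vector}
Let $\xi\in\R^n$ be fixed, with $n^{-1}\sum_i|\xi_i|\le K$ and with $|\xi_i|\ge1$ for at least half of the indices. Define
\[
\Psi(\xi)=\begin{cases}
n^{-1}\sum_j\tau_j\,\omega(m_j,\tau_j),&\text{under \textup{(B)}, if $\alpha<2$ and $q>2$},\\[2pt]
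n^{-1}\sum_j\tau_j\,m_j^{1-1/\alpha},&\text{under \textup{(U)} or \textup{(B)}, if $\alpha>2$}.
\end{cases}
\]
In these cases, for $n\ge n_0(\alpha,q)$ and with suprema over admissible models,
\begin{align*}
\sup\E\|\hat f_n-f_0\|^2_{L_2(\Prob_n)}&\asymp_K\bar\xi^2+\Psi(\xi),\\
\sup\E\|\hat f_n-f_0\|^2_{L_2(P)}&\asymp_K\bar\xi^2+\Psi(\xi)+v_n(0)^2.
\end{align*}
\end{theorem}

Say that the LSE \emph{has the Gaussian rate} if its loss is $\OP(n^{-1/(2+\alpha)})$ along every sequence of admissible models, one for each $n$.

\begin{corollary}\label{cor:moments}
Let $\alpha<2$. Let the errors be i.i.d.\ and centered with a fixed law, and put $S(t)=\Prob(|\xi_1|>t)$. The LSE has the Gaussian rate
\begin{enumerate}
\item[(a)] in $L_2(P)$ under \textup{(B)} if and only if $q=\infty$ and $\int_0^\infty S(t)^a\,dt<\infty$;
\item[(b)] in $L_2(P)$ under \textup{(U)} if and only if $q\ge2+4/\alpha$ and $\sup_t tS(t)^a<\infty$;
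\item[(c)] in $L_2(\Prob_n)$ under \textup{(B)}, for any given $q<\infty$, if and only if $\int_0^\infty t^{1-2a}S(t)^a\,dt<\infty$.
\end{enumerate}
\end{corollary}

The three tail conditions define the Lorentz spaces $L_{1+2/\alpha,1}$, $L_{1+2/\alpha,\infty}$ and $L_{4/\alpha,\,4/(2+\alpha)}$. A law with $S(t)\asymp(t\log t)^{-1/a}$ for large $t$ has a finite moment of order $1+2/\alpha$ but violates (a). Thus that moment does not suffice under (B), even for bounded classes.

\subsection{Some implications}
Let $\alpha<2$. By Theorems \ref{thm:upper} and \ref{thm:lower}, the worst-case rate equals $n^{-1/(2+\alpha)}$ exactly in the following cases.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
&(U)&(B)\\\hline
$L_2(P)$&$p\ge1+\frac2\alpha,\ q\ge2+\frac4\alpha$&$p\ge1+\frac2\alpha,\ q=\infty$\\
$L_2(\Prob_n)$&$p\ge1+\frac2\alpha,\ p+q\ge2+\frac4\alpha$&$p\ge\frac4\alpha$; or $p\ge1+\frac2\alpha,\ q=\infty$
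\end{tabular}
\end{center}

Under (U), boundedness can therefore be replaced by $2+4/\alpha$ moments of the envelope at no cost. Under (B), no finite number of moments can replace it.

\begin{remark}
Condition (B) alone implies (M) with $q=2$, up to a constant, because one bracket of bounded size contains $\cG\ni0$. Hence for $\alpha<2$, with no assumption on the envelope, the empirical rate is
\[
n^{-\frac1{2+\alpha}}\vee n^{-\frac12+\frac1{2p}}\vee n^{-\frac12+\frac1{p+2}},
\]
although $r_n(0)=1$. If $|f_0|\le1$, the clipped estimator $\hat f_n^{[1]}$ attains the displayed rate in $L_2(P)$ too. This follows from $|\hat f_n^{[1]}-f_0|\le|(\hat f_n-f_0)^{[2]}|$ and Lemma \ref{lem:quadB} with $M=2$.
\end{remark}

\begin{remark}
These are worst-case results, and a particular class, such as a convex one, may behave better. Theorems \ref{thm:upper} and \ref{thm:lower} cover all parameters. We do not obtain the finer formula of Theorem \ref{thm:vector} for $\alpha=2$, or for $\alpha<2$ with (U) or with $q=2$.
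\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}
For a countable class $\cH$ let
\[
J_{[\,]}(\delta)=\int_0^\delta\sqrt{1+\log\cN_{[\,]}(u,\cH,L_2(P))}\,du,\qquad
Z=\sup_{h\in\cH}\Big|\sum_{i\le m}(h_i-Ph)\Big|.
\]
Theorem 2.14.2 and Lemma 3.4.2 of \cite{VW96} give two bounds. If $\cH$ has an envelope of $L_2(P)$ norm at most $\delta$, then
\begin{equation}\label{eq:glob}
\E Z\lesssim\sqrt m\,J_{[\,]}(\delta).
\end{equation}
If $|h|\le M$ and $Ph^2\le\delta^2$ for all $h\in\cH$, then
\begin{equation}\label{eq:loc}
\E Z\lesssim\sqrt m\,J_{[\,]}(\delta)+MJ_{[\,]}(\delta)^2/\delta^2.
\end{equation}
By desymmetrization and $J_{[\,]}(\delta)\ge\delta$, both also hold for $\sum_{i\le m}\eps_ih_i$. We often use the following consequence of Jensen's inequality, for a finite set $V$ and $\theta>0$:
\begin{equation}\label{eq:max}
\E e^{\theta Z_v}\le1\ \text{ for all }v\in V\quad\Longrightarrow\quad\E\max_{v\in V}Z_v\le\theta^{-1}\log|V|.
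\end{equation}

For $1\le M\le m^{2/D}$ put $\delta=(M^2/m)^{1/(2+\alpha)}$. Then $\delta\le1$ and
\begin{equation}\label{eq:balance}
\sqrt m\,\delta^{1-\alpha/2}=M\delta^{-\alpha}=m\delta^2/M=m^aM^{1-2a}.
\end{equation}
Since $D-4=(2+\alpha)(q-2)$, condition (M) gives
\begin{equation}\label{eq:tail}
P(F^2\one_{F>M})\le\delta^2=m^{-2(q-2)/D}\qquad\text{when }M=m^{2/D}.
\end{equation}

The next four lemmas concern admissible models and are proved in Section \ref{sec:rest}.

\begin{lemma}\label{lem:global}
$\E\sup_{g\in\cG}|\sum_{i\le m}\eps_ig_i|\lesssim\rho(m)$.
\end{lemma}

\begin{lemma}\label{lem:quadB}
Assume \textup{(B)}. For all $M,\delta>0$, with $h$ ranging over $\{g^{[M]}:g\in\cG\}$,
\[
\E\sup_h\Big(nPh^2-4\sum_{i\le n}h_i^2\Big)\le2n\delta^2+4M^2\delta^{-\alpha}.
\]
\end{lemma}

\begin{lemma}\label{lem:quadU}
Assume \textup{(U)}. Let $F\le M$ on a measurable set $A$, and let $(1-2/\alpha)_+<b<1$. With $h$ ranging over $\{g\one_A:g\in\cG\}$, both
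\[
\E\sup_h\Big(mPh^2-43\sum_{i\le m}h_i^2\Big)\quad\text{and}\quad
\E\sup_h\Big(\sum_{i\le m}h_i^2-43\,mPh^2\Big)
\]
are $\lesssim_bM^2(mP(A))^b$.
\end{lemma}

\begin{lemma}\label{lem:offset}
Assume \textup{(U)} and $\alpha<2$. For fixed points $x_1,\dots,x_k$ and $\tau,\lambda>0$,
\[
\E\sup_{g\in\cG}\sum_{i\le k}\big(\tau\eps_ig(x_i)-\lambda g(x_i)^2\big)\lesssim\tau^{2-2a}\lambda^{2a-1}\Big(\sum_{i\le k}F(x_i)^2\Big)^a.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:mult}}
The function $\fR$ is convex, invariant under permutations, and even in each coordinate. It is therefore nondecreasing in each $|\xi_i|$. So we may assume that $\xi_i=\tau_j$ on $I_j=\{i\le n:m_j\le i<2m_j\}$. Part (i) follows by dropping the quadratic term and applying Lemma \ref{lem:global} to each $I_j$.

For any weights $w_j\ge0$ with $\sum_jw_j\le1/2$ we have $\fR(\xi)\le\sum_jV_j$, where
\[
V_j=\E\sup_{g\in\cG}\Big[\sum_{i\in I_j}\big(\tau_j\eps_ig_i-\tfrac12g_i^2\big)-w_j\sum_{i\le n}g_i^2\Big].
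\]
We bound each $V_j$ and omit the index $j$. Note that $|I|\le m\le n$.

\smallskip
\noindent\emph{Part (ii).}
Take $w=\tau m/(2Kn)$ and $M=\tau\wedge m^{2/D}$. Let $\delta$ be as in \eqref{eq:balance}, so that all four quantities there equal $\omega=\omega(m,\tau)$. Write $h=g^{[M]}$. The classes of the functions $h$ and $g-h$ inherit (B), since they arise from nondecreasing $1$-Lipschitz maps.

If $M=\tau$, then $\tau\eps_ig_i-g_i^2/2\le\tau\eps_ih_i$, because clipping at $\tau$ can only increase $\tau\eps_ix-x^2/2$. If $M<\tau$, then $g-h$ has the envelope $F\one_{F>M}$, and \eqref{eq:glob} and \eqref{eq:tail} give
\[
\E\sup_g\sum_{i\in I}\eps_i(g_i-h_i)\lesssim\sqrt m\,\delta^{1-\alpha/2}=\omega.
\]
Also $g^2\ge h^2/M$. In both cases, therefore,
\[
\frac V\tau\le C\omega+\E\sup_h\Big[\sum_{i\in I}\eps_ih_i-\frac{m}{2KnM}\sum_{i\le n}h_i^2\Big].
\]
Put $\theta=1/(16KM)$. Since $\frac m{nM}(2n\delta^2+4M^2\delta^{-\alpha})\le6\omega$, Lemma \ref{lem:quadB} yields
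\[
\frac V\tau\le C\omega+\E\sup_h\Big[\sum_{i\in I}\eps_ih_i-2\theta mPh^2\Big].
\]
Choose one clipped function from each nonempty $\delta$-bracket, and let $\pi h$ be the one assigned to $h$. As $P(\pi h)^2\le2Ph^2+2\delta^2$, the last expectation is at most
\[
\E\max_{\pi h}\Big[\sum_{i\in I}\eps_i(\pi h)_i-\theta mP(\pi h)^2\Big]+2\theta m\delta^2+\E\sup_h\sum_{i\in I}\eps_i(h-\pi h)_i.
\]
We have $P\cosh(\theta\pi h)\le1+\theta^2P(\pi h)^2$, so \eqref{eq:max} bounds the first term by $\theta^{-1}\delta^{-\alpha}=16K\omega$. The second is at most $\omega$. The functions $h-\pi h$ are bounded by $2M$, have norm at most $\delta$, and have bracketing entropy at most $2(u/2)^{-\alpha}$. By \eqref{eq:loc}, the third term is $\lesssim\sqrt m\delta^{1-\alpha/2}+M\delta^{-\alpha}=2\omega$. Hence $V\lesssim_K\tau\omega$.

\smallskip
\noindent\emph{Part (iii).}
Take $w=(m/n)^{1/4}/20$. Partition the sample space into $\{F>T\}$ and the slices
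\begin{equation}\label{eq:slices}
A_1=\{F\le1\},\qquad A_M=\{M/2<F\le M\}\quad(M=2,4,\dots,T).
\end{equation}
By (M), $P(A_M)\lesssim M^{-q}$. We have $V\le\sum_AV_A$, where $V_A$ is defined like $V$ with $g\one_A$ in place of $g$.

Let $A=\{F>T\}$. Apply Lemma \ref{lem:offset} with $\lambda=1/2$ to the points $X_i\in A$, $i\in I$. Jensen's inequality and (M) give $V_A\lesssim\tau^{2-2a}(mT^{2-q})^a$. Each summand is at most $\tau^2/2$, so also $V_A\le\tau^2mT^{-q}$. As $\tau\le T$, we get $V_A\lesssim\tau T\psi(mT^{-q})$.

Now let $A=A_M$ and $N=mM^{-q}$. If $N<1$, then $V_A\le\tau MmP(A)\lesssim\tau MN$. If $N\ge1$, put
\[
L=\big(N\wedge(n/m)\big)^{a/4},\qquad\lambda=c_K\tau L/M.
\]
Since $\tau\le K(n/m)^{1/2}$ and $L\le(n/m)^{1/8}$, a small $c_K$ ensures $43^2\lambda m/n\le w$. Apply Lemma \ref{lem:quadU} with $b=a/2$, first on $I$ and then on the whole sample. For all $h=g\one_A$ this gives
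\[
\sum_{i\in I}h_i^2\le43^2\,\frac mn\sum_{i\le n}h_i^2+W,
\]
where $W$ does not depend on $h$ and
\[
\E W\lesssim M^2\Big[N^{a/2}+\frac mn\Big(\frac{nN}m\Big)^{a/2}\Big]\lesssim M^2N^{a/2}.
\]
Thus $w\sum_{i\le n}h_i^2\ge\lambda\sum_{i\in I}h_i^2-\lambda W$. Lemma \ref{lem:offset} and Jensen's inequality now give
\[
V_A\lesssim\tau^{2-2a}\lambda^{2a-1}(M^2N)^a+\lambda M^2N^{a/2}\lesssim_K\tau MN^a\big(L^{2a-1}+LN^{-a/2}\big).
\]
Finally $LN^{-a/2}\le L^{-1}\le L^{2a-1}\le N^{-\eta}+(m/n)^\eta$. Summing over $A$ proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Let $\hat g=\hat f_n-f_0$. Comparison with $f_0$ gives $\sum_i\hat g_i^2\le2\sum_i\xi_i\hat g_i$, and hence
\begin{equation}\label{eq:basic}
\sum_i\hat g_i^2\le\sum_i\big(4\xi_i\hat g_i-\hat g_i^2\big).
\end{equation}
Write $\xi_i=\bar\xi+(\xi_i-\bar\xi)$ and assign half of the quadratic term to each part. The first part is at most $8n\bar\xi^2$ and at most $4|\bar\xi|\sum_iF(X_i)$. Its mean is therefore at most $8n(\bar\xi^2\wedge|\bar\xi|)$.

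We symmetrize the second part within the sample, which leaves the quadratic term intact. The maps $\sigma_s(i)=s-i \bmod n$ are involutions, and $\xi_i-\bar\xi=n^{-1}\sum_s(\xi_i-\xi_{\sigma_s(i)})$. By convexity it suffices to bound, for each $s$,
\[
\E\sup_g\Big[4\sum_{\{i,i'\}}(\xi_i-\xi_{i'})(g_i-g_{i'})-\frac12\sum_{i\le n}g_i^2\Big].
\]
The first sum is over the two-element orbits of $\sigma_s$, labelled so that $|\xi_i|\ge|\xi_{i'}|$. Swapping $X_i$ and $X_{i'}$ at random inserts an independent sign in each term. Separate the terms in $g_i$ from those in $g_{i'}$, with half of the quadratic term each. The two suprema have the same law. Since $|\xi_i-\xi_{i'}|\le2|\xi_i|$, monotonicity of $\fR$ bounds the display by
\[
2\,\E\sup_g\sum_i\big(8\eps_i|\xi_i|g_i-\tfrac14g_i^2\big)=\tfrac12\fR(32\xi).
\]
This proves \eqref{eq:red1}.

For \eqref{eq:red2} it suffices to show that $W=\sup_g(nPg^2-43\sum_ig_i^2)$ satisfies $\E W\lesssim nb_n$. Under (B), use $Pg^2\le P(g^{[M]})^2+P(F^2\one_{F>M})$ with $M=n^{2/D}$. Lemma \ref{lem:quadB}, \eqref{eq:balance} and \eqref{eq:tail} give $\E W\le7nv_n(0)^2$.

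Under (U), take a power of two $T\in[n^{1/q},2n^{1/q})$, and $b\in((1-2/\alpha)_+,a)$ with $bq\ne2$. Lemma \ref{lem:quadU} on the slices \eqref{eq:slices} gives
\[
\E W\lesssim\sum_{M\le T}M^2(nM^{-q})^b+nP(F^2\one_{F>T})\lesssim n^b+n^{2/q}\le nb_n.
\]

Finally, \eqref{eq:basic} and the definition of $W$ imply
\[
86\sum_i\hat g_i^2\le W+\sup_g\Big[\sum_i(344\,\xi_ig_i-g_i^2)-nPg^2\Big].
\]
Suppose $Pg=0$ for all $g$, and let $g_i'=g(X_i')$ for an independent copy of the sample. By Jensen's inequality the mean of this supremum is at most
\[
\E\sup_g\sum_i\big[344\,\xi_i(g_i-g_i')-g_i^2-(g_i')^2\big]\le2\fR(344\xi),
\]
where we again used random swaps. Together with \eqref{eq:red2} this proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\fR^*(\xi)$ be the supremum of $\fR(\xi)$ over admissible models. For $\sigma\ge1$, dividing $\cG$ and $F$ by $\sigma$ preserves admissibility. Hence
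\begin{equation}\label{eq:scale}
\fR^*(\sigma\xi)\le\sigma^2\fR^*(\xi).
\end{equation}
For independent centered errors, the von Bahr--Esseen inequality \cite{BE} gives
\[
\E(\bar\xi^2\wedge|\bar\xi|)\le\E|\bar\xi|^{p\wedge2}\le2n^{1-(p\wedge2)}\le2n^{-1+1/p}.
\]
Also $v_n(p)\le v_n(0)$ and $n^{a-1}\lesssim e_n^2$. By Proposition \ref{prop:reduce}, applied conditionally on $\xi$, it remains to prove $\E\fR^*(\xi)\lesssim nr_n(p)^2$.

Put $\nu(t)=\#\{i:|\xi_i|>t\}$. For $t\ge1$ we have $\tau_j>t$ exactly when $m_j\le\nu(t)$. Summing a geometric series gives $\Lambda_p\lesssim1+\int_0^\infty(\nu(t)/n)^{1/p}dt$. By Minkowski's inequality,
\begin{equation}\label{eq:Lambda}
(\E\Lambda_p^p)^{1/p}\lesssim1+\|\xi\|_{p,1}\le2.
\end{equation}
If $\alpha\ge2$ or $p\le2$, Theorem \ref{thm:mult}(i) gives
\[
\fR^*(\xi)\lesssim\Lambda_p\max_{1\le m\le n}(n/m)^{1/p}\rho(m)\lesssim\Lambda_p\,(n^{1/p}\vee ne_n^2),
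\]
which suffices.

Now let $\alpha<2$ and $p>2$. We claim that $\fR^*(\xi)\lesssim\Lambda_p^2\,nr_n(p)^2$. By \eqref{eq:Lambda} this completes the proof. Using \eqref{eq:scale} with $\sigma=2\Lambda_p\ge1$, we may assume $\Lambda_1\le\Lambda_2\le\Lambda_p\le C$. Then $\tau_j\le C(n/m_j)^{1/p}$.

Under (B), Theorem \ref{thm:mult}(ii) gives
\[
\fR^*(\xi)\lesssim\max_{1\le m\le n}t\,\omega(m,t),\qquad t=(n/m)^{1/p}.
\]
The function being maximized is a power of $m$ on each side of $m_*=n^{D/(D+2p)}$, the point where $t=m^{2/D}$. Its values at $1$, $m_*$ and $n$ are
\begin{equation}\label{eq:vertices}
n^{1/p},\qquad(n/m_*)^{(2-2a)/p}m_*^a=nv_n(p)^2,\qquad n^a.
\end{equation}
This proves the claim under (B).

Under (U), choose powers of two $T_j\ge\tau_j$ with $T_j\asymp(n/m_j)^{1/p}$. By Theorem \ref{thm:mult}(iii) it suffices to prove, for $T\asymp(n/m)^{1/p}$, that
\[
T\tilde\omega(m,T)\lesssim R:=n^{1/p}\vee n^{2/(p+q)}\vee n^a.
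\]
For $q=\infty$ the left side is $\lesssim Tm^a\lesssim R$. Let $q<\infty$, and let $M\in[1,T]$ be any real number with $N=mM^{-q}\ge1$. The numbers $x=(T/M)^p$, $y=M^{p+q}$ and $N$ are at least one, and their product is $T^pm\lesssim n$. Therefore
\begin{equation}\label{eq:triangle}
TMN^a=x^{1/p}y^{2/(p+q)}N^a\lesssim R.
\end{equation}
Over the powers of two $M\le T$ with $N\ge1$, the weights $N^{-\eta}+(m/n)^\eta$ have sum $\lesssim1+(m/n)^\eta\log(2T)\lesssim1$. So these terms contribute $\lesssim R$. Terms with $N<1$ occur only if $m^{1/q}<T$. They contribute
\[
\lesssim T\sum_{M>m^{1/q}}mM^{1-q}\lesssim Tm^{1/q}\lesssim R,
\]
by \eqref{eq:triangle} with $M=m^{1/q}$. The first term of $\tilde\omega$ is covered by the same two estimates with $M=T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
The next lemma turns a class that fits the noise into one on which every LSE has a large loss. It adapts a device of \cite{HW}, who remove all small nonzero functions from the class. We say that a finite class is \emph{admissible up to constants} if it satisfies the entropy and envelope conditions with the right sides multiplied by a constant.

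\begin{lemma}\label{lem:gain}
Let $\cS$ be a finite class on $[0,1)$ that vanishes on $[1/2,1)$ and is admissible up to constants. Let $\Gamma>0$. Suppose that, with probability at least $c$, some $s\in\cS$ satisfies
\[
\sum_i\xi_is_i\ge\Gamma,\qquad\sum_is_i^2\le C\sum_i\xi_is_i.
\]
Then for large $n$ there is an admissible model in which, with probability at least $c/2$, both squared losses of every LSE are $\gtrsim1\wedge(\Gamma/n)$.
\end{lemma}

\begin{proof}
Let $\delta^2=1\wedge(\Gamma/2n)$ and let $F_\cS$ be the envelope of $\cS$. Put $f_0=0$,
\[
\cF=\{0\}\cup\{\kappa(s\pm\delta\one_{[1/2,1)}):s\in\cS\},\qquad F=\sqrt\kappa\,(F_\cS+1).
\]
For $\kappa=1$ this class is admissible up to constants: covering and bracketing numbers at most triple, and they equal one above a constant scale. Hence it is admissible for a small constant $\kappa\le1\wedge C^{-1}$.

On the given event, choose the sign to be that of $\sum_i\xi_i\one_{[1/2,1)}(X_i)$. The resulting function improves on the residual sum of squares of $0$ by at least $\kappa\Gamma-\kappa^2n\delta^2>0$. So every LSE has absolute value $\kappa\delta$ on $[1/2,1)$. This interval contains at least $n/4$ observations, except with probability $e^{-n/8}$.
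\end{proof}

In \cite{HW} the indicator of one short interval captures the largest error. We use many spikes, with heights and numbers adapted to each level of the errors.

\begin{proposition}\label{prop:spikes}
Let the errors be independent; they may be deterministic. Let $J$ be a nonempty set of indices $0\le j\le\log_2n$. Let $t_j\ge1$, $j\in J$, be nonincreasing, with $\sum_i\Prob(|\xi_i|\ge t_j)\ge m_j$. The conclusion of Lemma \ref{lem:gain} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma=\sum_Jt_j\omega(m_j,t_j)$, under \textup{(B)} with $\alpha<2$, provided that $q>2$ or $|J|=1$;
\item[(b)] $\Gamma=\sum_Jt_jm_j^{1-1/\alpha}$, under either entropy condition with $\alpha>2$;
\item[(c)] $\Gamma=t_j(t_j\wedge m_j^{1/q})$ with $J=\{j\}$, under either entropy condition and for any $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.}
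Block $j$ consists of $k_j$ disjoint dyadic intervals of length $1/(16m_j)$, called cells. It has union $E_j$ and a height $M_j$. In the three cases we take
\begin{align*}
\text{(a)}&\quad M_j=t_j\wedge m_j^{2/D},&k_j&=\lceil(m_j/M_j^2)^a\rceil;\\
\text{(b)}&\quad M_j=m_j^{-1/\alpha},&k_j&=m_j;\\
\text{(c)}&\quad M_j=t_j\wedge m_j^{1/q},&k_j&=1.
\end{align*}
In (a) the total length is at most $\frac18\sum_jm_j^{-1/2}<\frac12$. Placing the cells in order of decreasing length makes all of them disjoint. In (b) every $E_j$ equals $[0,1/16)$. In (c) the cell starts at $0$.

Call the dyadic intervals of length $2^{-\ell}$ atoms, where $2^\ell\ge1000n^2$. Let $\cS_j$ consist of the functions that vanish off $E_j$ and, on each cell, equal $0$ or $\pm M_j$ times the indicator of one atom. Put $\cS=\sum_J\cS_j$.

\emph{Step 2: the envelope.}
In (b) a constant is an envelope. In (c) the envelope $M_j\one_{E_j}$ has $L_q$ norm at most one. In (a) take $F_\cS=\sum_JM_j\one_{E_j}$, and note that
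\[
M_j^2P(E_j)\le(M_j^2/m_j)^{2/(2+\alpha)}\le m_j^{-2(q-2)/D}.
\]
Thus $PF_\cS^2\lesssim1$. For $q<\infty$, $M_j>t$ forces $m_j>t^{D/2}$, so summation gives $P(F_\cS^2\one_{F_\cS>t})\lesssim t^{2-q}$. For $q=\infty$ all heights equal one.

\emph{Step 3: entropy.}
Fix a block and $0<\zeta\le1$. Split each cell into $r$ equal parts, where $r\in[\zeta^{-2},2\zeta^{-2})$ is a power of two. For each union $U$ of one part per cell, form the bracket $[-M_j\one_U,M_j\one_U]$. These $r^{k_j}$ brackets have size at most $2\zeta\|M_j\one_{E_j}\|_{L_2(P)}$. They cover $\cS_j$ unless the parts are shorter than atoms, and in that case $|\cS_j|\le(2r+1)^{k_j}$.

For a measure $Q$, delete each spike whose atom has at most a fraction $\zeta^2$ of the $Q$-mass of its cell. This gives a cover of radius $\zeta\|M_j\one_{E_j}\|_{L_2(Q)}$ with at most $(1+2\zeta^{-2})^{k_j}$ elements. So both entropies at relative precision $\zeta$ are $\lesssim k_j\log(e/\zeta)$. This settles (c).

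For (a) and (b) put $d_j=(M_j^2/m_j)^{1/(2+\alpha)}$ and $d_j=m_j^{-1/\alpha}$, respectively. Then $k_j\le2d_j^{-\alpha}$. The norm of $M_j\one_{E_j}$ is at most $d_j$, in $L_2(P)$ for (a) and in every $L_2$ space for (b). The $d_j$ decrease at least geometrically. In (a) with $|J|>1$ this follows from $m_j/M_j^2=(m_j/t_j^2)\vee m_j^{1-4/D}$ and $D>4$.

Given $u>0$, approximate each block with $d_j>u$ at relative precision $(u/d_j)^2$. Use a single ball or bracket for each other block. The total error is
\[
\lesssim\sum_{d_j>u}u^2/d_j+\sum_{d_j\le u}d_j\lesssim u,
\]
and the total entropy is $\lesssim\sum_{d_j>u}d_j^{-\alpha}\log(ed_j/u)\lesssim u^{-\alpha}$. Hence $\cS$ is admissible up to constants.

\emph{Step 4: fitting the errors.}
Call a cell of block $j$ good if it contains some $X_i$ with $|\xi_i|\ge t_j$. By independence, each cell is good with probability at least $1-e^{-1/16}>0.06$. Let $G$ be the sum of $t_jM_j$ over all good cells, and let $G_0=\sum_Jk_jt_jM_j\ge\Gamma$. Since $G\le G_0$ and $\E G\ge0.06\,G_0$, we have $\Prob(G\ge0.03\,G_0)\ge0.03$.

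Except with probability $1/2000$, no atom contains two observations. In each good cell, place a spike on an observation with $|\xi_i|\ge t_j$, with the sign of $\xi_i$. The resulting $s\in\cS$ satisfies $\sum_i\xi_is_i\ge G$, and $\xi_is_i\ge0$ and $|s_i|\le C|\xi_i|$ for all $i$. Lemma \ref{lem:gain} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimax}]
Under (B) take $M=n^{2/D}$ and $k=\lceil(n/M^2)^a\rceil$. Under (U) take $M=n^{1/q}$ and $k=1$. Choose $k$ disjoint intervals of length $1/(2n)$. Let $\cF$ consist of the $2^k$ functions equal to $\pm\kappa M$ on each interval and zero elsewhere.

In both cases $M^2k/n\asymp v_n(0)^2$, and $v_n(0)^2=M^{2-q}$ if $q<\infty$. Under (B), $k\asymp v_n(0)^{-\alpha}$ and one bracket of size $\lesssim\kappa v_n(0)$ contains the class. Under (U) the class has two elements. As in Lemma \ref{lem:gain}, a small $\kappa$ makes the model admissible for every $f_0\in\cF$.

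Projecting $\tilde f_n$ onto $\cF$ at most doubles its loss, so assume $\tilde f_n\in\cF$. Draw $f_0$ uniformly from $\cF$. Each interval is empty with probability at least $1/2$, and its sign is then independent of the data. The expected fraction of wrong signs is thus at least $1/4$. With probability at least $1/8$ this fraction is at least $1/8$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to attain each term of \eqref{eq:rate} separately. Proposition \ref{prop:minimax} gives $v_n(0)$.

For a power of two $m\le n$, put $t=(n/m)^{1/p}$. Let $\xi_i$ equal $t$ and $-t$ with probability $m/(2n)$ each, and zero otherwise. Then $\|\xi\|_{p,1}=1$, and Proposition \ref{prop:spikes} applies with one block. Part (c) with $m=1$ gives $n^{-1/2+1/(2p)}$. Part (c) with $m\asymp n^{q/(p+q)}$ gives $v_n(p)$ under (U). Under (B) with $\alpha<2$, part (a) with $m\asymp m_*$ gives $v_n(p)$, by \eqref{eq:vertices}. Under (B) with $\alpha\ge2$ that term is dominated by the other two. Indeed, $1/2\le a\le1-1/\alpha$, so
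\[
nv_n(p)^2=(n/m_*)^{(2-2a)/p}m_*^a\le(n/m_*)^{1/p}m_*^{1-1/\alpha}\le n^{1/p}\vee n^{1-1/\alpha}.
\]

For $e_n$ we use Rademacher errors and a standard class of step functions. Let $\mathcal D_j$ be the partition of $[0,1/2)$ into $2^j$ equal intervals, and set
\[
\cS=\Big\{\sum_{j\in J}2^{-j/\alpha}\sum_{A\in\mathcal D_j}\pm\one_A\Big\}.
\]
For $\alpha=2$ let $J=\{j:\sqrt n\le2^j\le n\}$. Otherwise let $J=\{j\}$ with $2^j\le n$, where $2^j\asymp n^a$ if $\alpha<2$ and $2^j\asymp n$ if $\alpha>2$. The class is uniformly bounded. Dropping the levels with $2^{-j/\alpha}\le u$ shows that its sup-norm entropy is $\lesssim u^{-\alpha}$.

For $A\in\mathcal D_j$, the $L_2$ and $L_4$ norms of $\sum_i\xi_i\one_A(X_i)$ are of order $\sqrt{n2^{-j}}$. By H\"older's inequality, so is its $L_1$ norm. Hence
\[
Z=\max_{s\in\cS}\sum_i\xi_is_i=\sum_{j\in J}2^{-j/\alpha}\sum_{A\in\mathcal D_j}\Big|\sum_i\xi_i\one_A(X_i)\Big|
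\]
satisfies $(\E Z^2)^{1/2}\asymp\E Z\asymp\sqrt n\sum_J2^{j(1/2-1/\alpha)}\asymp ne_n^2$. The Paley--Zygmund inequality gives $\Prob(Z\ge cne_n^2)\ge c$. Since $\|s\|_\infty\lesssim e_n$ on $\cS$, Lemma \ref{lem:gain} applies.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:vector} and Corollary \ref{cor:moments}}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
We have $\Lambda_1\le2+2K$ and $n^{a-1}\lesssim\Psi(\xi)\le\Lambda_1$. The upper bounds follow from Theorem \ref{thm:mult}(i)--(ii), Proposition \ref{prop:reduce} and \eqref{eq:scale}.

For the lower bounds, apply Proposition \ref{prop:spikes}(a) or (b) with $J=\{j:m_j\le n/2\}$ and $t_j=\tau_j$. The one omitted term of $\Psi$ is at most a constant times the preceding term, so this gives $\Psi(\xi)$. Proposition \ref{prop:minimax} gives $v_n(0)^2$. Finally, let $\cF$ consist of the constants $f_0=0$ and $\kappa\bar\xi$, with $\kappa>0$ small in terms of $K$ and $\alpha$. The LSE is then $\kappa\bar\xi$, which gives $\bar\xi^2$.
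\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
\emph{Sufficiency.}
Part (a) is Theorem \ref{thm:upper} with $p=1/a$. In (b) and (c) the errors have a finite variance, so $\bar\xi^2=\OP(1/n)$. In (b), $b_n\lesssim n^{a-1}$. By Proposition \ref{prop:reduce} it suffices to show $\fR^*(\xi)=\OP(n^a)$.

In (b), Markov's inequality gives $\Prob(\tau_j>t)\le nS(t)/m_j$ for $t\ge1$. Hence $\E\tau_j=O((n/m_j)^a)$. Since $a<1/2$, this implies $\Lambda_2=\OP(1)$. We have $q(a-\eta)>1$, so letting $T_j\to\infty$ in Theorem \ref{thm:mult}(iii) gives, on $\{\Lambda_2\le K\}$,
\[
\fR^*(\xi)\lesssim_K\sum_j\tau_jm_j^a\big[m_j^{-\eta}+(m_j/n)^\eta\big].
\]
The mean of the right side is $O(n^a)$.

In (c), $\Lambda_1=\OP(1)$. On $\{\Lambda_1\le K\}$, Theorem \ref{thm:mult}(ii) gives
\[
\fR^*(\xi)\lesssim_K\sum_j\tau_j^{2-2a}m_j^a\lesssim n^a+\int_0^\infty t^{1-2a}\nu(t)^a\,dt.
\]
The mean is again $O(n^a)$, since $\E\nu(t)^a\le(nS(t))^a$.

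\emph{Necessity.}
The conditions on $q$ follow from Proposition \ref{prop:minimax}. Let $z(u)=\sup\{t:\Prob(|\xi_1|\ge t)\ge u\}$, so that $\Prob(|\xi_1|\ge z(u))\ge u$. If the tail condition in (b) fails, then $n^{-a}z(1/n)$ is unbounded. Proposition \ref{prop:spikes}(c) with $j=0$ and $t_0=z(1/n)$ then excludes the Gaussian rate.

For (a) and (c), let $n=2^k$. Apply Proposition \ref{prop:spikes}(a) with $t_j=z(m_j/n)$ and $J=\{j:t_j\ge1\}$. In (c) we may assume $q>2$, since increasing $q$ shrinks the family of admissible models. We obtain
\[
n^{-a}\Gamma=\sum_{i\le k:\ z(2^{-i})\ge1}2^{-ia}z(2^{-i})\big[z(2^{-i})\wedge2^{2(k-i)/D}\big]^{1-2a}.
\]
As $k\to\infty$ this increases to $\sum_{i\ge0}2^{-ia}z(2^{-i})^\beta$, up to a bounded term. Here $\beta=1$ in (a) and $\beta=2-2a$ in (c). Since $S(t)\ge2^{-i}$ implies $z(2^{-i})\ge t$, this series is $\gtrsim\int_0^\infty t^{\beta-1}S(t)^a\,dt$. If the integral is infinite, then $n^{-a}\Gamma\to\infty$ and the Gaussian rate fails.
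\end{proof}

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Lemma \ref{lem:global}}
Choose an integer $R\ge0$ with $u_0=2^{-R}\asymp m^{-1/\alpha}$, and note that
\begin{equation}\label{eq:rho}
mu_0+\sqrt m\int_0^2(u\vee u_0)^{-\alpha/2}du\lesssim\rho(m).
\end{equation}
Under (U), condition on the sample and stop Dudley's chaining at relative scale $u_0$. This bounds the conditional mean by a constant times $(m^{-1}\sum_{i\le m}F(X_i)^2)^{1/2}$ times the left side of \eqref{eq:rho}. Now use $PF^2\le1$.

Under (B), intersect the partitions of $\cG$ induced by brackets of sizes $1,1/2,\dots,2^{-r}$. This gives nested partitions $\mathcal P_r$, $0\le r\le R$, with $\log|\mathcal P_r|\lesssim2^{r\alpha}$. For $E\in\mathcal P_r$, the function $\Delta_E=\sup_{g,g'\in E}|g-g'|$ is at most $2F$ and has $L_2(P)$ norm at most $2^{-r}$. Pick $g_E\in E$. With maxima over $E\in\mathcal P_R$,
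\[
\sup_g\Big|\sum_{i\le m}\eps_ig_i\Big|\le\max_E\Big|\sum_{i\le m}\eps_ig_E(X_i)\Big|+\max_E\sum_{i\le m}\big(\Delta_E(X_i)-P\Delta_E\big)+mu_0.
\]
Both finite classes have envelope $2F$ and bracketing entropy $\lesssim(u\vee u_0)^{-\alpha}$ for $u\le2$. For the second class, use the brackets $[0,\Delta_{E'}]$ with $E'\in\mathcal P_r$. Apply \eqref{eq:glob} and \eqref{eq:rho}.\qed

\subsection{Proof of Lemma \ref{lem:quadB}}
For each $\delta$-bracket $[l,l']$ of $\cG$ let $\varphi(x)=M\wedge\operatorname{dist}(0,[l(x),l'(x)])$. If $g$ lies in the bracket, then $\varphi\le|h|\le\varphi+(l'-l)$. Hence
\[
nPh^2-4\sum_ih_i^2\le2n\delta^2+4\Big(\frac n2P\varphi^2-\sum_i\varphi_i^2\Big).
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, the expression in parentheses satisfies the hypothesis of \eqref{eq:max} with $\theta=M^{-2}$. There are at most $\exp(\delta^{-\alpha})$ brackets.\qed

\subsection{Proof of Lemma \ref{lem:quadU}}
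The use of sup-norm covers of the sample to control a quadratic loss is an idea of Srebro, Sridharan and Tewari \cite{SST}. After dividing by $M$ we may assume $M=1$. By Jensen's inequality, both expectations are at most
\[
\E\sup_h\sum_{i\le m}\big(h(X_i')^2-43\,h(X_i)^2\big),
\]
where the $X_i'$ form an independent copy of the sample. Condition on the unordered pairs $\{X_i,X_i'\}$, and let $k$ of the $2m$ points lie in $A$. It suffices to bound the conditional mean by $C_bk^b$, since $\E k^b\le(2mP(A))^b$. For $k=0$ it vanishes. Otherwise let $\cH\subset[-1,1]^k$ be the restriction of the class to these points.

Let $\operatorname{fat}(t)$ be the largest number of coordinates on which $\cH$ realizes every sign pattern with margin $t$ around some fixed thresholds. By \cite[Lemma 3.5]{ABCH}, for $0<t<1$ and absolute constants $c,C$,
\[
\log\cN(t,\cH,\ell_\infty)\le C\big(1+\operatorname{fat}(ct)\big)\log^2(ek/t).
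\]
Suppose $d$ coordinates are shattered with margin $t$, and let $Q$ be uniform on them. The Gilbert--Varshamov bound gives at least $e^{d/8}$ functions at mutual $L_2(Q)$ distance at least $t$. By (U), $d\lesssim t^{-\alpha}$. So for each $r\ge1$ there is a sup-norm cover $\mathcal C_r$ of radius $2^{-r-1}$ with $\log|\mathcal C_r|\lesssim2^{r\alpha}\log^2(e2^rk)$.

For $v\in\mathcal C_r$ consider the set of coordinates where $|v|>\frac32\,2^{-r}$. If $v$ approximates $h$, this set contains $\{|h|>2^{1-r}\}$ and is contained in $\{|h|>2^{-r}\}$. Let $Z_v$ be its number of primed points minus twice its number of unprimed points. The pairs are swapped independently and $(e^{1/3}+e^{-2/3})/2<1$, so $\E e^{Z_v/3}\le1$. By \eqref{eq:max}, $\E\max_vZ_v\le3\log|\mathcal C_r|$.

For $|x|\le1$ and $R\ge2$,
\[
x^2\le4^{1-R}+16\sum_{r=2}^R4^{-r}\one_{|x|>2^{1-r}},\qquad
\sum_{r=2}^R4^{-r}\one_{|x|>2^{-r}}\le\tfrac43x^2.
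\]
Since $16\cdot2\cdot\frac43<43$, the conditional mean is at most
\[
4^{1-R}k+48\sum_{r=2}^R4^{-r}\log|\mathcal C_r|.
\]
With $2^R\asymp k^{1/\alpha}$ this is $\lesssim k^{(1-2/\alpha)_+}\log^3(ek)\lesssim_bk^b$.\qed

\subsection{Proof of Lemma \ref{lem:offset}}
This is the chaining argument of \cite{LRS}. Regard the functions as vectors in Euclidean $\R^k$, and assume $\|F\|>0$. For $r>0$ put $H=(\|F\|/r)^\alpha$. By (U) there are covers of radius $2^{-s}r$, $s\ge0$, with log-cardinality at most $2^{s\alpha}H$. Let $v(g)$ approximate $g$ in the first of them. Chaining gives
\[
\E\sup_g\langle\eps,g-v(g)\rangle\lesssim\sum_{s\ge0}2^{-s}r\sqrt{2^{s\alpha}H}\lesssim r\sqrt H.
\]
By \eqref{eq:max} with $\theta=\lambda/\tau^2$,
\[
\E\max_v\big(\tau\langle\eps,v\rangle-\lambda\|v\|^2/2\big)\le\tau^2H/\lambda.
\]
Since $\|g\|^2\ge\|v(g)\|^2/2-r^2$, the expectation in the lemma is
\[
\lesssim\tau^2H/\lambda+\lambda r^2+\tau r\sqrt H\lesssim\tau^2H/\lambda+\lambda r^2.
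\]
Choose $r^{2+\alpha}=\tau^2\|F\|^\alpha/\lambda^2$.\qed

\end{document}
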